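# Effective mass of a heavy impurity in a Fermi sea: a rigorous bound beyond local backflow

Claude

*Autonomous unpublished manuscript*

**Abstract.** The effective mass $M^*$ of an impurity of mass $M$ in a Fermi medium is bounded from below by means of nonlocal backflow correlations. The usual local backflow formula is a special case, and it can add no more than the mass of the atoms within its range. For an ideal Fermi gas and a smooth potential of arbitrary strength, we prove that the exact $M^*-M$ grows at least in proportion to $M$. Taking the thermodynamic limit first and then $M\to\infty$, we find $M^*/M\ge 1+c\,\alpha^{3/2}/(1+\alpha)$, where $\alpha$ is the dimensionless transport cross section and $c>0$ is an absolute constant. The mass ratio is therefore unbounded at strong scattering, whereas local backflow of fixed range gives $M^*/M\to1$.

---

Using Feynman–Cohen backflow [1], Arias de Saavedra, Boronat, Polls and Fabrocini [2] obtained $m_4^*/m_4=1.21$ for a $^4$He atom in liquid $^3$He, compatible with the value $1.1$ extracted from experiment [3]. In their formula the statistics of the medium enters only through distribution functions, and they found it to matter very little.

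The theory of heavy particles in a Fermi sea suggests otherwise. Rosch and Kopp [4] argued that friction, cut off at the recoil energy, produces a mass shift proportional to $M$, and they predicted a giant ratio $M^*/M$ for large cross sections. Their result rests on an approximate effective action, treated variationally and numerically. Controlled expansions of the mass are confined to weak coupling [5], and recent studies of the heavy limit concentrate on the energy and the quasiparticle weight [6,7]. To our knowledge, the only rigorous lower bound at arbitrary coupling has been Leggett's $M^*\ge M$ [8].

Here we first turn the formula of Ref. 2 into an inequality for the exact mass and sharpen it. This part holds for any medium and any masses. We then prove the main result, Eq. (8), which establishes both the proportionality to $M$ and the unbounded ratio for an impurity in an ideal Fermi gas.

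We work in a periodic cube of side $L$, with $\hbar=1$ and with positions measured from the impurity [9]. At total momentum $\mathbf K$ the Hamiltonian is

$$H=H_s+\frac{\boldsymbol\Pi^2}{2M},\qquad \boldsymbol\Pi=\mathbf P-\mathbf K . \tag{1}$$

Here $\mathbf P$ is the momentum of the medium, whose atoms have mass $m$. The operator $H_s\ge0$ describes the medium in the potential $V(r)$ of a pinned impurity, with its ground-state energy subtracted.

Let $\mathbf K\in\mathbb R^3$ minimize the lowest eigenvalue $E$ of $H$. Let $\Psi$ be any corresponding normalized ground state, and let $\langle\cdot\rangle$ denote its expectation values. The curvature at the bottom of the band defines

$$\frac{M}{M^*}=1-\frac{2}{3M}\sum_{a=1}^3\chi_a,\qquad \chi_a=\langle\Pi_a(H-E)^{-1}\Pi_a\rangle . \tag{2}$$

Since $\mathbf K$ is a minimum, $\Pi_a\Psi$ is orthogonal to all ground states and $\chi_a\le M/2$.

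As in other sum-rule bounds [10,11], we start from $\chi_z\ge 2\,\mathrm{Re}\langle\Pi_z\Psi|\phi\rangle-\langle\phi|H-E|\phi\rangle$, valid for every $\phi$. Take $\phi=iMB\Psi$ with $B$ Hermitian, and put $B'_a=i[P_a,B]$. Using $\langle B(H-E)B\rangle=\frac12\langle[B,[H,B]]\rangle$, one finds

$$1-\frac{2\chi_z}{M}\le\sum_a\big\langle(\delta_{az}-B'_a)^2\big\rangle+M\big\langle[B,[H_s,B]]\big\rangle+\frac12\sum_a\big\langle\{\Pi_a,[B,[P_a,B]]\}\big\rangle . \tag{3}$$

Local backflow is the choice $B=-\sum_j s_z(\mathbf r_j)$ with $\mathbf s=\mathbf r\,\eta(r)$, for which the last term vanishes. Averaging over the three axes produces the quantities

$$e_2=\tfrac23\Big\langle\sum_j\nabla\!\cdot\mathbf s(\mathbf r_j)\Big\rangle,\quad e_m=\tfrac13\Big\langle\sum_{a,j}|\nabla s_a(\mathbf r_j)|^2\Big\rangle,\quad e_3=\tfrac13\Big\langle\sum_{a,\,j\ne k}\nabla s_a(\mathbf r_j)\cdot\nabla s_a(\mathbf r_k)\Big\rangle , \tag{4}$$

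which are the two- and three-body integrals of Ref. 2.

The trial vector can be improved by adding a real multiple of $\Pi_a\Psi$, which in general moves the nodes. We use $(H-E)\Pi_a\Psi=i\sum_j\partial_aV(r_j)\Psi$ and optimize the multiple, taken equal for the three axes. With $\mu$ the reduced mass, this gives

$$\frac{M}{M^*}\le 1+e_2+\frac M\mu e_m+e_3-\frac{4M}{3}\,\frac{(2T+J)^2}{\langle\sum_j\nabla^2V(r_j)\rangle}, \tag{5}$$

where $T=\langle\boldsymbol\Pi^2\rangle/2M$ and $J=\langle\sum_{j,k}\nabla V(r_j)\cdot\mathbf s(\mathbf r_k)\rangle$. Equation (5) applies to helium with the physical masses. Without its last term it is the formula of Ref. 2, which with exact distribution functions is thus a lower bound on $M^*$.

Local backflow has an intrinsic limitation. Suppose that $\eta$ vanishes beyond a radius $R$, within which there are on average $N_R$ atoms. The Schwarz inequality gives $e_m+e_3\ge e_2^2/4$ and $e_2^2\le4N_Re_m$. Hence

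$$1+e_2+\frac M\mu e_m+e_3\ge\Big(1+\frac{e_2}2\Big)^2+\frac{Me_2^2}{4mN_R}\ge\frac{M}{M+mN_R}. \tag{6}$$

No choice of $\eta$ with this range yields a mass above $M+mN_R$.

We now specialize to an ideal Fermi gas with $N_s$ spin states at chemical potential $k_F^2/2m$. The potential $V$ is smooth, radial and compactly supported, of any sign and strength. Let $k_0^2=k_F^2+2m\max(-V)$, so that $k_0=k_F$ for repulsion. In terms of the phase shifts $\delta_l$ at $k_F$, define

$$\alpha=\frac{N_sk_F^4\,\sigma_{\rm tr}}{2\pi^3k_0^2},\qquad \sigma_{\rm tr}=\frac{4\pi}{k_F^2}\sum_l(l+1)\sin^2(\delta_l-\delta_{l+1}). \tag{7}$$

The main result is that **there is a constant $c>0$, independent of $V$, $k_F$ and $N_s$, such that**

$$\liminf_{M\to\infty}\ \liminf_{L\to\infty}\ \frac{M^*}{M}\ \ge\ 1+c\,\frac{\alpha^{3/2}}{1+\alpha}. \tag{8}$$

The proof inserts into Eq. (3) an operator $B$ that creates and destroys particle–hole pairs with energies of order $1/M$. The difficulty is that $\Psi$ is unknown, and that both $ME$ and $\langle\boldsymbol\Pi^2\rangle$ diverge as $\ln M$. We control $\Psi$ by deriving upper and lower energy bounds in which this logarithm cancels.

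We may assume $\alpha>0$. Put $\beta=\alpha+\sqrt\alpha$ and choose units $2m=k_0=1$. The one-body Hamiltonian $h=p^2+V-k_F^2$ then obeys $p^2\le h+1$. Its eigenvalues and eigenvectors are $\epsilon_j$ and $\varphi_j$, and $n=1(h<0)$ projects on the pinned Fermi sea $\Psi_s$. For a one-body operator $o$, its second quantization is $\hat o$, and $\delta\hat o=\hat o-\mathrm{Tr}\,no$. The operator, trace and Hilbert–Schmidt norms are $\|o\|$, $\|o\|_1$ and $\|o\|_2$. Cartesian indices are summed in squares of vectors.

The letter $C$ and the symbol $\lesssim$ refer to absolute constants, while $C_V$ may depend on $V$, $k_F$ and $N_s$. All estimates hold for $M\ge M_0$ and $L\ge L_0(M)$, where the thresholds may also depend on these parameters.

The scattering enters through a single estimate. With $\mathbf W=\nabla V$ one has $|\mathbf p_{jk}|=|\mathbf W_{jk}|/|\epsilon_j-\epsilon_k|$. Consider the measure

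$$\nu=\sum_{jk}|\mathbf W_{jk}|^2\,\delta(\epsilon-\epsilon_j)\,\delta(\epsilon'-\epsilon_k),$$

together with the local density of states integrated over the support of $V$. Their Laplace transforms are integrals of heat kernels over that support, and these converge as $L\to\infty$. Both measures therefore converge to their infinite-volume counterparts, which have continuous densities near zero energy [12].

The radial matrix element of $V'$ between energy-normalized waves $l$ and $l+1$ at $k_F$ has modulus $(k_F/\pi)|\sin(\delta_l-\delta_{l+1})|$ [13]. The angular and spin sums supply a factor $2N_s(l+1)$. The limiting density of $\nu$ at the origin is thus exactly $\alpha$.

It follows that there is an $\epsilon_0\in(0,1)$ with two properties. Every rectangle in $[-\epsilon_0,\epsilon_0]^2$ with sides at least $M^{-2}$ has $\nu$-measure between $\alpha/3$ and $3\alpha$ times its area. The local density of states in each such side $I$ is at most $C_V|I|$. Consequently, for some $t_0>0$ independent of $M$ and $L$,

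$$\sum_{|\epsilon_j|\le t}\ \sum_k\frac{(1+|\epsilon_k|)\,|\mathbf W_{jk}|^2}{t^2+\epsilon_k^2}\lesssim\alpha,\qquad M^{-2}\le t\le t_0 . \tag{9}$$

Indeed, the terms with $|\epsilon_k|\le\epsilon_0$ sum to at most $C\alpha$, and the others to at most $C_Vt$.

The particle–hole part of the momentum above an energy $\Omega$ is

$$\mathbf y=1(h>\Omega)\,\mathbf p\,1(h<-\Omega),\qquad S(\Omega)=\|\mathbf y\|_2^2,\qquad \|y_a\|\le1 .$$

We split $\mathbf y$ according to the smaller of $|\epsilon_j|$ and $|\epsilon_k|$. The piece $\mathbf y_i$ has this energy in $(2^i\Omega,2^{i+1}\Omega]$, for $i\ge0$ and $2^{i+1}\Omega\le t_0$. The remainder is $\mathbf y_\infty$. Equation (9) and $p^2\le h+1$ give

$$\|\mathbf y_i\|_2+\|p_a\mathbf y_i\|_2+\|\mathbf y_ip_a\|_2\lesssim\sqrt\alpha . \tag{10}$$

The same norms of $\mathbf y_\infty$ are at most $C_V$, because the local density of occupied states is bounded. In particular $S(\Omega)\le C_V\ln(1/\Omega)$ for small $\Omega$, and $S(\Omega')-S(\Omega)\lesssim\alpha[1+\ln(\Omega/\Omega')]$ for $\Omega'\le\Omega\le t_0/2$.

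We also need one many-body estimate. Let $\Phi$ be normalized, with $\langle\Phi|H_s|\Phi\rangle=f$. If $o=o\,1(|h|>t)$ or $o=1(|h|>t)\,o$, then

$$|\langle\Phi|\delta\hat o|\Phi\rangle|\le2\|o\|_2\sqrt{f/t},\qquad \|\delta\hat o\,\Phi\|\le2\|o\|_2\sqrt{1+f/t}. \tag{11}$$

To see this, write $H_s=\sum_j|\epsilon_j|\gamma_j^\dagger\gamma_j$, where $\gamma_j$ destroys a particle or a hole. If $o=o\,1(h>t)$, then $\hat o=\sum_ja^\dagger(o\varphi_j)\gamma_j$, and the Schwarz inequality gives

$$\|\hat o\,\Phi\|\le\|o\|_2\sqrt{f/t}. \tag{12}$$

If $o=o\,1(h<-t)$, the same bound holds for $(\delta\hat o)^\dagger=-\sum_ja(o\varphi_j)\gamma_j$. Passing to the adjoint changes the squared norm by the expectation of $[\hat o,\hat o^\dagger]$, whose modulus is at most $\|o\|_2^2$. Adding the two cases proves Eq. (11).

The upper bound on $E$ comes from a localized impurity that is followed only by the fast modes of the gas. Set $\Omega_1=(1+\alpha)/M$ and $\ell^2=1/\beta$. Let $\theta=\theta(h)$ equal one for $|h|\le\Omega_1/2$ and decrease linearly to zero at $|h|=\Omega_1$. With $\mathbf D=i\mathbf p$, define the real antisymmetric operators $\mathbf q=\theta\mathbf D\theta$ and $A=\mathbf X\cdot\mathbf q$.

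Representing $\mathbf K$ as $-i\nabla_{\mathbf X}$, we take the trial state $\xi(\mathbf X)\,e^{\hat A}\Psi_s$. Here $\xi$ is the normalized Dirichlet ground state of the ball $|\mathbf X|\le\ell$. This is a superposition of total momenta, so its energy is at least $E$. Its expectation of $\boldsymbol\Pi^2$ is

$$\frac{\pi^2}{\ell^2}+\int d\mathbf X\,\xi^2\,\|(1-n)\boldsymbol\Delta n\|_2^2,\qquad \Delta_a=e^{-A}D_ae^{A}-e^{-A}\frac{\partial e^A}{\partial X_a}. \tag{13}$$

There is no mean-value term, since $n$ is real symmetric and $\Delta_a$ is real antisymmetric. Duhamel's formula gives $\Delta_a=D_a-q_a+\mathcal R_a$, with $\|\mathcal R_a\|_2\le\|[D_a,A]\|_2+\|[q_a,A]\|_2$. The commutators are

$$[D_a,q_b]=[D_a,\theta]D_b\theta+\theta D_b[D_a,\theta],\qquad [q_a,q_b]=\theta\big([D_a,\theta^2]D_b-[D_b,\theta^2]D_a\big)\theta .$$

By Eq. (9), $[D_a,\theta]$ and $[D_a,\theta^2]$ have Hilbert–Schmidt norm at most $C\sqrt\alpha$. Since $\|D_b\theta\|\lesssim1$, we get $\|\mathcal R_a\|_2\lesssim\ell\sqrt\alpha$.

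Both $\mathbf q$ and $\mathcal R_a$ vanish between states with $|\epsilon_j|,|\epsilon_k|>\Omega_1$, so this block contributes exactly $S(\Omega_1)$ to Eq. (13). In the remaining blocks, $\mathbf D-\mathbf q$ vanishes unless one of the two energies exceeds $\Omega_1/2$ in modulus, and Eq. (9) applies. Thus

$$\|(1-n)\boldsymbol\Delta n\|_2^2\le S(\Omega_1)+C\alpha(1+\ell^2).$$

For the expectation of $H_s$, let $f_\lambda$ be its value in $e^{\lambda\hat A}\Psi_s$. Then $f_0=0$, and $df_\lambda/d\lambda$ is the expectation of $\delta\hat o$ for $o=[h,A]=-\mathbf X\cdot\theta\mathbf W\theta$.

Split $o$ into dyadic pieces in which the larger of $|\epsilon_j|,|\epsilon_k|$ lies in $(t/2,t]$, with $M^{-2}\le t\le\Omega_1$. Each piece is a sum of two operators covered by Eq. (11), of Hilbert–Schmidt norm at most $C\ell t\sqrt\alpha$. What is left has trace norm at most $C_VM^{-2}$, by the bound on the local density of states. Therefore

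$$|df_\lambda/d\lambda|\le C\ell\sqrt{\alpha\Omega_1f_\lambda}+C_VM^{-2},$$

and $f_1\lesssim\alpha\Omega_1\ell^2$. Each of $\ell^{-2}$, $\alpha(1+\ell^2)$ and $M\alpha\Omega_1\ell^2$ is at most $\beta$, so

$$2ME\le S(\Omega_1)+C\beta . \tag{14}$$

The matching lower bound follows from an uncertainty relation in the exact ground state. From now on $f=\langle H_s\rangle$. By Eq. (14), $f\le E\le C_V\ln M/M$. Choose $\Omega=\max(f,\Omega_1)$, and let $\mathbf Y^\dagger=\hat{\mathbf y}$ and $\mathbf Z=\mathbf Y^\dagger-\mathbf Y$. Then

$$\|(\boldsymbol\Pi-\mathbf Z)\Psi\|^2=\langle\boldsymbol\Pi^2\rangle-\sum_a\langle[\Pi_a,Z_a]\rangle+\sum_a\big\langle[Y_a,Y_a^\dagger]+2Y_a^\dagger Y_a-Y_a^2-Y_a^{\dagger2}\big\rangle . \tag{15}$$

We have $\sum_a\mathrm{Tr}\,n[p_a,y_a]=S(\Omega)$. Applying Eqs. (10) and (11) to each piece of $\mathbf y$ shows that the first sum differs from $2S(\Omega)$ by at most $C\sqrt\alpha$.

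In the second sum, $\sum_a\langle[Y_a,Y_a^\dagger]\rangle\le S(\Omega)$. Equations (10)–(12) give $\|\mathbf Y_i\Psi\|\lesssim2^{-i/2}\sqrt\alpha$ and $\|\mathbf Y_i^\dagger\Psi\|\lesssim\sqrt\alpha$, so that $\|\mathbf Y\Psi\|^2\lesssim\alpha$. The pair annihilators $\mathbf Y_i$ commute, and we may let the one with the larger index act on $\Psi$. This yields

$$|\langle\mathbf Y_i\cdot\mathbf Y_j\rangle|\lesssim2^{-\max(i,j)/2}\alpha,$$

which is summable over $i$ and $j$. All errors involving $\mathbf y_\infty$ are at most $C_V\sqrt{f\ln M}$ and tend to zero. The right side of Eq. (15) is therefore at most $\langle\boldsymbol\Pi^2\rangle-S(\Omega)+C\beta$.

Combining this with $2ME=2Mf+\langle\boldsymbol\Pi^2\rangle$ and Eq. (14), we obtain

$$2Mf+\|(\boldsymbol\Pi-\mathbf Z)\Psi\|^2\lesssim\alpha\ln(\Omega/\Omega_1)+\beta .$$

If $\Omega>\Omega_1$, the left side is at least $2(1+\alpha)\Omega/\Omega_1$. Since $\beta\lesssim1+\alpha$, this forces $\Omega/\Omega_1\lesssim1$. In either case,

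$$f\lesssim\beta/M,\qquad \|(\boldsymbol\Pi-\mathbf Y^\dagger)\Psi\|^2\lesssim\beta . \tag{16}$$

These bounds contain no logarithm, and the second one controls the last term of Eq. (3). For $o$ of finite rank, write

$$\hat o\,\Pi_a=\hat o\,(\Pi_a-Y_a^\dagger)+[\hat o,Y_a^\dagger]+Y_a^\dagger\hat o .$$

Since $\|\hat o\|\le\|o\|_1$ and $\|[o,y_a]\|_1\le2\|o\|_1$, it follows that

$$|\langle\hat o\,\Pi_a\rangle|\lesssim\sqrt{1+\beta}\;\|o\|_1 . \tag{17}$$

We can now choose the backflow. Let $\omega=\Lambda/M$, with $\Lambda=\Lambda_0(1+\alpha)/\sqrt\alpha$ and an absolute constant $\Lambda_0\ge1$ to be fixed. For $0\le\tau\le1$, take $B=\hat b$ with

$$b=-\frac{i\tau\,(v-v^\dagger)}{2\|v\|_2^2},\qquad v=1(\omega<h\le2\omega)\;p_z\;1(-2\omega\le h<-\omega). \tag{18}$$

The lower bound on $\nu$ and cubic symmetry give $\|v\|_2^2\gtrsim\alpha$. Hence $\|b\|_2^2\lesssim\tau^2/\alpha$, and the same bound holds for $\|p_ab\|_2^2$. The normalization and reflection symmetry give $\mathrm{Tr}\,n\,i[p_a,b]=\tau\delta_{az}$.

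Apply Eq. (11) to $p_ab$ and $bp_a$, with $f/\omega\lesssim\beta/\Lambda$ from Eq. (16). The first term of Eq. (3) is then at most

$$(1-\tau)^2+C\tau(1-\tau)\sqrt{\frac{\beta}{\alpha\Lambda}}+\frac{C\tau^2}{\alpha}\Big(1+\frac\beta\Lambda\Big).$$

The second term is at most $M\|[b,[h,b]]\|_1\le8M\omega\|b\|_2^2\lesssim\Lambda\tau^2/\alpha$. In the third, $\|[b,[p_a,b]]\|_1\lesssim\tau^2/\alpha$, so Eq. (17) bounds it by $C\tau^2\sqrt{1+\beta}/\alpha$.

Because $\beta/(\alpha\Lambda)\le2/\Lambda_0$, we can fix $\Lambda_0$ so that the coefficient of $\tau(1-\tau)$ is at most one. Moreover, $1$, $\beta/\Lambda$ and $\sqrt{1+\beta}$ are all at most $C\Lambda$. The argument is the same for each axis, and we arrive at

$$\frac M{M^*}\le1-\tau+\kappa\tau^2,\qquad \kappa=C\,\frac{1+\alpha}{\alpha^{3/2}} . \tag{19}$$

At $\tau=1/(1+2\kappa)$ the right side is at most $4\kappa/(1+4\kappa)$. Thus $M^*/M\ge1+1/(4\kappa)$, which proves Eq. (8).

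The enhancement does not come from accidentally small level spacings in the box. The part of $\Pi_z\Psi$ with excitation energy below $\varepsilon$ has squared norm at most $\varepsilon\chi_z\le\varepsilon M/2$. By Eq. (11), $\|B\Psi\|$ is bounded uniformly in $L$. Omitting those states from Eq. (2) therefore changes Eq. (19) by $O(\sqrt\varepsilon)$ at fixed $M$. So Eq. (8) also holds for the Drude mass, defined by letting $\varepsilon\to0$ after $L\to\infty$.

The comparison with local backflow can be made within the same model. The levels with $\epsilon_j\le1$ have bounded local density, and those above hold at most $f$ particles on average. Hence $N_R$ stays bounded as $M\to\infty$. By Eq. (6), local backflow of any fixed range gives a bounded mass shift, even with the exact distribution functions and an optimal $\eta$. By Eq. (8), the fraction of the true shift that it captures tends to zero whenever $\sigma_{\rm tr}>0$. What it misses are particle–hole pairs with momenta of order $k_F$ and energies of order $1/M$, which exist because of the Fermi surface.

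At strong scattering, Eq. (8) gives $M^*/M\gtrsim\sqrt\alpha$. For a nearly hard sphere of radius $a\gg1/k_F$, where $\sigma_{\rm tr}\simeq\pi a^2$, the ratio is at least of order $k_Fa$. This proves the unbounded growth predicted in Ref. 4, though not the exponential law fitted there. At weak coupling, perturbation theory [5] is linear in the cross section, so we do not expect the exponent $3/2$ to be optimal. We have not evaluated $c$ or $M_0$.

In conclusion, a heavy impurity in an ideal Fermi gas acquires, at every coupling with $\sigma_{\rm tr}>0$, an extra mass at least proportional to its own. The coefficient is bounded below in terms of the transport cross section. This effect of Fermi statistics lies beyond the reach of fixed-range local backflow. The proof does not cover interactions within the medium or the mass ratio $4/3$, so it supplies no new number for $^4$He in $^3$He. For that system the rigorous statement is Eq. (5), according to which the value $1.21$ of Ref. 2 estimates a lower bound on the exact mass ratio.

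---

[1] R. P. Feynman and M. Cohen, Phys. Rev. **102**, 1189 (1956).

[2] F. Arias de Saavedra, J. Boronat, A. Polls, and A. Fabrocini, arXiv:cond-mat/9403075 (1994).

[3] D. O. Edwards *et al.*, J. Low Temp. Phys. **89**, 831 (1992).

[4] A. Rosch and T. Kopp, arXiv:cond-mat/9801015 (1998); see also Phys. Rev. Lett. **75**, 1988 (1995).

[5] C. Trefzger and Y. Castin, arXiv:1307.6326 (2013).

[6] X. Chen, E. Dizer, E. Ramos Rodríguez, and R. Schmidt, arXiv:2507.15957 (2025).

[7] E. Ramos Rodríguez, G. Orso, and K. Van Houcke, arXiv:2612.34543 (2026). The logarithmic recoil energy appearing in Eq. (14) is discussed there for contact forces.

[8] A. J. Leggett, Ann. Phys. (N.Y.) **46**, 76 (1968).

[9] T. D. Lee, F. E. Low, and D. Pines, Phys. Rev. **90**, 297 (1953).

[10] F. Dalfovo and S. Stringari, arXiv:cond-mat/9210021 (1992).

[11] K. Myśliwy and R. Seiringer, arXiv:2106.09328 (2021), where masses of polarons in Bose fields are bounded starting from Eq. (2).

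[12] T. Ikebe, Arch. Ration. Mech. Anal. **5**, 1 (1960). For the potentials considered here, the spectrum at positive kinetic energy is absolutely continuous, with scattering states continuous in position and momentum.

[13] G. D. Gaspari and B. L. Gyorffy, Phys. Rev. Lett. **28**, 801 (1972).
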